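# Components of Brill–Noether loci of k-gonal curves, one sheet at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook-Powell and Jensen constructed irreducible components of $W^r_d(C)$, of all the predicted dimensions, for a general $k$-gonal curve $C$. We give a short proof by induction on $k$. To add a summand to the pushforward of a line bundle, we glue a new sheet to the cover at general points. One cohomological vanishing survives this operation. It lets us smooth the cover, pass to the general cover, and compute the dimension.

## 1. Introduction

We work over $\mathbb C$. A *cover* is a finite morphism $f\colon X\to\mathbb P^1$ from a connected projective curve with at worst nodes. Its genus is the arithmetic genus of $X$, and it is *smooth* if $X$ is smooth. As in [CPJ1], a general curve of genus $g$ and gonality $k$ means a general smooth cover of genus $g$ and degree $k$. We need no upper bound on $k$.

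For a smooth cover $f\colon C\to \mathbb P^1$ of degree $k$ and a vector bundle $E=\bigoplus_{i=1}^k\mathcal O(\mu_i)$ on $\mathbb P^1$, put
$$W^E(C)=\{L\in\operatorname{Pic}(C): f_*L\cong E\},\qquad u(E)=h^1(\mathcal End\,E)=\sum_{i,j}\max(0,\mu_j-\mu_i-1).$$
The set $W^E(C)$ is locally closed, by semicontinuity.

Let $r\ge0$ and $g-d+r\ge 0$, and write $\rho(g,r,d)=g-(r+1)(g-d+r)$. (The standing assumption in [CPJ1, §2.2] is $g-d+r>0$. Otherwise $W^r_d(C)=\operatorname{Pic}^d(C)$.) Given $1\le\alpha\le\min(r+1,k-1)$, write
$$r+1=a_1+\dots+a_\alpha,\qquad g-d+r=b_1+\dots+b_{k-\alpha},$$
where in each sum the terms are integers differing by at most one. Thus $a_i\ge1$ and $b_j\ge0$. Put
$$E_\alpha=\bigoplus_{i=1}^{\alpha}\mathcal O(a_i-1)\ \oplus\ \bigoplus_{j=1}^{k-\alpha}\mathcal O(-b_j-1).$$
This is the splitting type $\boldsymbol\mu_\alpha$ of [CPJ1]. We prove the main theorem of that paper [CPJ1, Theorem 1.1], in its stronger form [CPJ1, Theorem 1.3] and with generic smoothness added.

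**Theorem A.** *Let $C\to\mathbb P^1$ be a general cover of genus $g$ and degree $k\ge2$, and let $r,d,\alpha$ be as above. Suppose that $\alpha\ge k-(g-d+r)$ or $\alpha=r+1$, and that*
$$\delta:=\rho(g,\alpha-1,d)-(r+1-\alpha)k\ \ge 0 .$$
*Then $W^{E_\alpha}(C)$ has an irreducible component of dimension $\delta=g-u(E_\alpha)$ whose closure is an irreducible component of $W^r_d(C)$. The scheme $W^r_d(C)$ is generically smooth along this component.*

The induction treats all splitting types at once.

**Theorem B.** *Let $E$ be a vector bundle of rank $k\ge2$ on $\mathbb P^1$, and let $g\ge u(E)$. For a general cover $C\to\mathbb P^1$ of genus $g$ and degree $k$, the locus $W^E(C)$ has an irreducible component of dimension $g-u(E)$. This component contains a point $L$ at which the natural map $H^1(\mathcal O_C)\to H^1(\mathcal End\,f_*L)$ is surjective.*

### Previous results

Coppens and Martens [CM1, CM2] constructed the components in Theorem A when $\alpha$ divides $r$ or $r+1$. Pflueger [Pf1] and Jensen–Ranganathan [JR] determined $\dim W^r_d(C)$. For general $\alpha$, the known approaches are as follows.

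* **Tropical geometry.** The proof in [CPJ1] combines Pflueger's classification of special divisors on chains of loops, the lifting theorem of [JR], and a classification of maximal tableaux.
* **Elliptic degenerations.** Independently, H. Larson [La] proved that for a general cover every $W^E(C)$ is smooth of pure dimension $g-u(E)$, and is nonempty exactly when $g\ge u(E)$. She bounds the dimension using a chain of elliptic curves, and proves non-emptiness using universal degeneracy classes. Larson, Larson and Vogt [LLV] proved a regeneration theorem by means of the affine symmetric group, and deduced irreducibility when $g>u(E)$. The dimension theorem was revisited tropically in [CPJ2]. Coppens [Co] completed the proof that $W^r_d(C)$ is generically smooth.
* **Recent simplifications.** Pflueger [Pf2] gives a short proof of the upper bound on dimension using Demazure products, and refers to Larson's theory for the opposite bound. Bud and Haburcak [BH] recover the dimension theorem by induction on the genus, using limit linear series on a curve with an elliptic tail and a point of total ramification.
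* **K3 surfaces.** Farkas, Feyzbakhsh and Rojas [FFR] obtain existence and dimension results from Bridgeland stability on elliptic K3 surfaces.

### What is new

The statements above follow from [La] and [Co]. The contribution of this paper is the proof. It constructs the required line bundle directly, so it needs no bound on the other components and no enumerative argument for non-emptiness. It uses no tropical curves, tableaux, limit linear series, degeneracy classes or stability conditions. Its core is Lemma 1, which consists of a few exact sequences on a curve with two components.

Like [CPJ1], we do not show that there are no other components. The tableau classification that serves as the main tool in [CPJ1] is neither used nor reproved.

Several ingredients have precedents. The surjectivity condition in Theorem B is the one studied in [La]. Attaching rational curves and smoothing by means of an $H^1$-vanishing goes back to Sernesi [Se1] and Hartshorne–Hirschowitz [HH]. Deopurkar and Patel [DP] use induction on the degree of a nodal cover, followed by smoothing, to study Tschirnhausen bundles.

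### Standard facts used

Besides Riemann–Roch, Serre duality and semicontinuity, we use four classical facts.

**(F1)** Let $Y\to S$ be a smooth projective morphism of schemes of finite type, and let $X\subset Y_s$ be a curve with at worst nodes and with normal bundle $N$. If $H^1(N)=0$, then $\operatorname{Hilb}(Y/S)\to S$ is smooth at $[X]$, with relative tangent space $H^0(N)$. See [Ko, §I.2].

**(F2)** For a nodal curve $X$ in a smooth variety $Y$, the cokernel $T^1_X$ of $T_Y|_X\to N$ has length one at each node and vanishes elsewhere. A one-parameter deformation of $X$ in $Y$ has the local analytic form $xy=h(t)$ at a node. One has $h'(0)\neq0$ exactly when the corresponding section of $N$ has nonzero image in $T^1_X$ at that node. See [Se2, §3.1 and §4.7].

**(F3)** The Hurwitz stack of smooth covers of genus $g$ and degree $k$ is irreducible. Indeed, simply branched covers are dense in it, and they form an irreducible family by the theorem of Clebsch and Hurwitz; see [Fu]. This is what gives "general cover" its meaning.

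**(F4)** If $C$ is smooth, $\deg L=d$ and $h^0(L)=r+1$, then the Zariski tangent space to $W^r_d(C)$ at $L$ is the kernel of the cup product map $H^1(\mathcal O_C)\to\operatorname{Hom}(H^0(L),H^1(L))$. See [ACGH, Chapter IV, Proposition 4.2].

## 2. Good line bundles

Let $f\colon X\to\mathbb P^1$ be a cover of genus $g$ and degree $k$, and let $L$ be a line bundle on $X$. Since $f$ is finite and flat, $E=f_*L$ is a vector bundle of rank $k$ and the evaluation map $f^*E\to L$ is surjective. Define vector bundles on $X$ by
$$K_L=\ker(f^*E\to L),\qquad T_L=\mathcal Hom(K_L,L).$$

**Definition.** The line bundle $L$ is *good* if $H^1(X,T_L)=0$.

Let $\mathbb P(E)$ be the bundle of rank one quotients of $E$. The evaluation map defines a morphism $X\to\mathbb P(E)$ over $\mathbb P^1$. It is a closed embedding, because each fibre of $f$ is a finite scheme, embedded by all the sections of $L$ on that fibre. The bundle $T_L$ is the restriction to $X$ of the relative tangent bundle $T_{\mathbb P(E)/\mathbb P^1}$.

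There is an exact sequence
$$0\to\mathcal O_X\to\mathcal Hom(f^*E,L)\to T_L\to0 .$$
Its first map pushes forward to the multiplication action $f_*\mathcal O_X\to\mathcal End\,E$. Hence we get an exact sequence
$$H^1(\mathcal O_X)\xrightarrow{\ \kappa\ }H^1(\mathcal End\,E)\to H^1(T_L)\to0, \tag{1}$$
and the equality
$$\chi(T_L)=\chi(\mathcal End\,E)+g-1. \tag{2}$$
So $L$ is good exactly when $\kappa$, which is the map in Theorem B, is surjective.

Twisting $L$ by $f^*\mathcal O(m)$ replaces $E$ by $E(m)$. It changes neither $T_L$ nor $u(E)$.

## 3. Adding a sheet

**Lemma 1.** *Let $f\colon C\to\mathbb P^1$ be a smooth cover of genus $g'$, and let $M$ be a good line bundle on $C$. Suppose that all summands of $F=f_*M$ have degree at most $0$. Then for every $n\ge h^1(F)$ there is a cover of genus $g'+n$ carrying a good line bundle with pushforward $F\oplus\mathcal O$.*

*Proof.* **The construction.** Let $D$ be a sum of $n+1$ general points of $C$. Their images in $\mathbb P^1$ are distinct. We have $h^1(M)=h^1(F)\le n$, and twisting by a general point lowers a nonzero $h^1$ by one. Therefore
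$$H^1(M(D-p))=0\quad\text{for every }p\in D.$$
It follows that $H^1(M(D))=0$ and that no point of $D$ is a base point of $M(D)$. Choose a section $s$ of $M(D)$ that vanishes at no point of $D$.

Let $R$ be a copy of $\mathbb P^1$. Form the nodal curve $X=C\cup R$ by gluing each $p\in D$ to $f(p)\in R$. Extend $f$ to $X$ by the identity on $R$. This gives a cover of genus $g'+n$.

Glue $M(D)$ on $C$ to $\mathcal O_R$ on $R$ by identifying $s(p)$ with $1$ at each node, and call the resulting line bundle $L$. Restriction to $R$ gives an exact sequence $0\to M\to L\to\mathcal O_R\to0$. Its pushforward is
$$0\to F\to f_*L\to\mathcal O\to0 .$$
The global section $(s,1)$ of $L$ splits this sequence. So $f_*L=F\oplus\mathcal O$.

**The bundle $L$ is good.** On $R$, the evaluation map of $L$ is the projection $F\oplus\mathcal O\to\mathcal O$. Thus $T_L|_R=F^\vee$. Its summands have nonnegative degree, so
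$$H^1(T_L|_R)=0 .$$

On $C$, the evaluation map of $L$ is
$$f^*F\oplus\mathcal O_C\to M(D),\qquad (v,c)\mapsto \operatorname{ev}_M(v)+cs,$$
where $\operatorname{ev}_M$ has kernel $K_M$ and image $M\subset M(D)$. A local function $c$ therefore lifts to the kernel exactly when $cs$ lies in $M$. By the choice of $s$, this means that $c$ vanishes on $D$. So we have an exact sequence of vector bundles
$$0\to K_M\to K_L|_C\to\mathcal O_C(-D)\to0 .$$
Apply $\mathcal Hom(-,M)$ and use $M=L|_C(-D)$ to get
$$0\to M(D)\to T_L|_C(-D)\to T_M\to0 .$$
Both outer terms have vanishing $H^1$, so
$$H^1(T_L|_C(-D))=0.$$
The sequence $0\to T_L|_C(-D)\to T_L\to T_L|_R\to0$ now gives $H^1(T_L)=0$. ∎

## 4. Deforming good line bundles

**Lemma 2.** *If a cover $X$ of genus $g$ carries a good line bundle $L$ with pushforward $E$, then so does some smooth cover of genus $g$.*

*Proof.* Embed $X$ in $Y=\mathbb P(E)$ as in §2, and let $N$ be its normal bundle. The composite $T_L\to T_Y|_X\to N$ is an isomorphism on the dense open set where $f$ is étale. Since $X$ is reduced, we get an exact sequence
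$$0\to T_L\to N\to Q\to0,$$
where $Q$ has finite length and surjects onto $T^1_X$.

Since $H^1(T_L)=0$, we have $H^1(N)=0$, and $H^0(N)$ surjects onto $H^0(Q)$, hence onto $H^0(T^1_X)$. Choose $\nu\in H^0(N)$ with nonzero image in $T^1_X$ at every node. By (F1), $\nu$ is the tangent vector of a deformation $X_t\subset Y$ of $X$ over a smooth pointed curve. By (F2), $X_t$ is smooth for general $t$.

The following conditions hold at $t=0$, and each is open where the preceding ones hold:

1. $X_t$ is connected, that is, $h^0(\mathcal O_{X_t})=1$, and the projection $f_t\colon X_t\to\mathbb P^1$ is finite.
2. The natural map $E\to f_{t*}\mathcal O_{X_t}(1)$ is an isomorphism.
3. $H^1(T_{Y/\mathbb P^1}|_{X_t})=0$.

For the second condition, note that the $f_t$ form a finite flat family, so the targets form a family of vector bundles on $\mathbb P^1$.

Hence for general $t$, the curve $X_t$ is a smooth cover of genus $g$, and $\mathcal O_{X_t}(1)$ is good with pushforward $E$. ∎

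**Lemma 3.** *Suppose that some smooth cover of genus $g$ and degree $k$ carries a good line bundle with pushforward $E$. Then for a general cover $C$ of genus $g$ and degree $k$, the good line bundles in $W^E(C)$ form a nonempty open subset $G$ of dimension $g-u(E)$.*

*Proof.* Let $S$ be a smooth chart of the Hurwitz stack containing the given cover. Let $\mathcal C\to S$ be the corresponding family of curves, with its map $f\colon\mathcal C\to\mathbb P^1$.

An invertible quotient $f_s^*E\to L$ on a fibre $\mathcal C_s$ is the same as a section of $\mathbb P(f_s^*E)\to\mathcal C_s$. These sections form an open subscheme of $\operatorname{Hilb}(\mathbb P(f^*E)/S)$. Let $H$ be the subscheme where the adjoint map $E\to f_{s*}L$ is an isomorphism and $L$ is good. It is open, as in Lemma 2. It is of finite type because $E$ determines $\deg L$, and it is nonempty by hypothesis.

At a point of $H$, the normal bundle of the section is $T_L$. By (F1), the map $H\to S$ is smooth of relative dimension $h^0(T_L)=\chi(T_L)$. Its image is therefore open and nonempty. By (F3), a general cover $C$ has the form $\mathcal C_s$ with $H_s\neq\emptyset$.

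The set $G$ is open in $W^E(C)$, by semicontinuity of $h^1(T_L)$ applied to a Poincaré bundle. It is the image of the morphism $H_s\to\operatorname{Pic}(C)$ that sends a quotient to $L$. The fibre over $L\in G$ is $\operatorname{Isom}(E,f_*L)/\mathbb C^*$, which has dimension $h^0(\mathcal End\,E)-1$. By (2),
$$\dim G=\bigl(\chi(\mathcal End\,E)+g-1\bigr)-\bigl(h^0(\mathcal End\,E)-1\bigr)=g-u(E).$$
∎

## 5. Proofs of the theorems

### Proof of Theorem B

We prove the following claim by induction on the rank $k$ of $E$.

> If $k=1$ and $g=u(E)=0$, or if $k\ge2$ and $g\ge u(E)$, then some smooth cover of genus $g$ carries a good line bundle with pushforward $E$.

For $k=1$, take the identity of $\mathbb P^1$ and $L=E$. Then $T_L=0$.

Let $k\ge2$. After twisting, we may assume that $E=F\oplus\mathcal O$, where all summands of $F$ have degree at most $0$. Since $H^1(F^\vee)=0$, we have
$$u(E)=u(F)+h^1(F).$$
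By induction, some smooth cover of genus $u(F)$ carries a good line bundle with pushforward $F$. Apply Lemma 1 with $n=g-u(F)\ge h^1(F)$, and then apply Lemma 2. This proves the claim.

Now apply Lemma 3, and take a component of $G$ of dimension $g-u(E)$. Since $G$ is open in $W^E(C)$, the closure of this component in $W^E(C)$ is a component of $W^E(C)$. By (1), $\kappa$ is surjective at its good points. ∎

### Proof of Theorem A

Put $E=E_\alpha$, $a=r+1$ and $b=g-d+r$. Then $h^0(E)=a$ and $h^1(E)=b$. So every $L\in W^E(C)$ has $h^0(L)=r+1$ and, by Riemann–Roch, degree $d$. In particular $W^E(C)\subset W^r_d(C)$.

The $a_i$ differ by at most one, and so do the $b_j$. Hence only the maps from $\mathcal O(a_i-1)$ to $\mathcal O(-b_j-1)$ contribute to $H^1(\mathcal End\,E)$:
$$H^1(\mathcal End\,E)=\bigoplus_{i,j}H^1(\mathcal O(-a_i-b_j)). \tag{3}$$
Therefore
$$u(E)=\sum_{i,j}(a_i+b_j-1)=(k-\alpha)a+\alpha b-\alpha(k-\alpha)=\alpha(b-a+\alpha)+(a-\alpha)k .$$
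Since $b-a+\alpha=g-d+\alpha-1$, this says that $g-u(E)=\delta$. By Theorem B, $W^E(C)$ has a component $Z$ of dimension $\delta$ containing a good line bundle $L$.

We compute the tangent space to $W^r_d(C)$ at $L$. The cup product map in (F4) factors as
$$H^1(\mathcal O_C)\xrightarrow{\ \kappa\ }H^1(\mathcal End\,E)\xrightarrow{\ \gamma\ }\operatorname{Hom}(H^0(E),H^1(E)),$$
where $\gamma$ is the cup product on $\mathbb P^1$. By (3) and Serre duality, the dual of $\gamma$ is the direct sum over $i,j$ of the multiplication maps of binary forms
$$H^0(\mathcal O(a_i-1))\otimes H^0(\mathcal O(b_j-1))\to H^0(\mathcal O(a_i+b_j-2)).$$
Such a map is surjective if $b_j\ge1$ or if $a_i=1$. If $\alpha\ge k-b$, then every $b_j\ge1$. If $\alpha=r+1$, then every $a_i=1$. So under either hypothesis $\gamma$ is injective.

The tangent space to $W^r_d(C)$ at $L$ is therefore $\ker\kappa$. Since $\kappa$ is surjective, this space has dimension $g-u(E)=\delta$. On the other hand, $W^r_d(C)$ contains the irreducible $\delta$-dimensional variety $\overline Z$, which passes through $L$. Hence $W^r_d(C)$ is smooth of dimension $\delta$ at $L$, and $\overline Z$ is its irreducible component through $L$. ∎

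Different values of $\alpha$ give different components, even when the dimensions agree, because their general points have different pushforwards.

**Example.** Start with $\mathcal O(-3)$ on $\mathbb P^1$, which has $h^1=2$. Adding a sheet at three points and smoothing gives a double cover of genus $2$, with a good line bundle of type $(-3,0)$. Adding another sheet at four points and smoothing gives a triple cover of genus $5$, with a good line bundle of type $(-3,0,0)$. Here $u=4$, and we obtain one of the two one-dimensional components of $W^1_4$ on a general trigonal curve of genus $5$.
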